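\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}

\title{Reconstruction of $k$-convex polyominoes\\from their projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We determine the complexity of reconstructing a $k$-convex polyomino from
its row and column sums. The problem is solvable in polynomial time for
every fixed $k$, and is NP-complete when $k$ is part of the input. The
difference between two convex solutions with the same extreme rows and
columns determines a rational period and a system of walls, which maximal
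northeast paths can cross only backwards. If the period exceeds $k+1$, no
such solution has northeast degree at most $k$. If it is smaller, only
polynomially many fail this bound. At period $k+1$ the solutions form a
lattice, and the first passage of a path behind a wall shows how to move in
it. Hardness is obtained by making one maximal path cross the same walls
many times.
\end{abstract}

\section{Introduction}

A \emph{cell} is a unit square with integer coordinates $(x,y)$, and a
\emph{polyomino} is a finite nonempty edge-connected set of cells. Rows and
columns are the two \emph{types} of \emph{line}. A polyomino is
\emph{convex} if it meets each line in an interval. We place it so that it
occupies columns $1,\dots,n$ and rows $1,\dots,m$, and write $[L_y,R_y]$ for
row $y$ and $[B_x,T_x]$ for column $x$. Its \emph{projections} are the
vectors $h$ and $v$ given by
\[
 h_y=R_y-L_y+1,\qquad v_x=T_x-B_x+1 .
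\]

A path of edge-adjacent cells is \emph{monotone} if it never uses two
opposite directions, and each change of direction is a \emph{bend}. A convex
polyomino is \emph{$k$-convex} if it contains a monotone path with at most
$k$ bends between any two of its cells. The least such $k$ is its
\emph{degree}.

The reconstruction problem for a class of polyominoes asks for a member with
prescribed projections. It is NP-complete for the class of all
polyominoes~\cite{W}. Barcucci, Del Lungo, Nivat and Pinzani~\cite{BDNP}
solved it in polynomial time for convex polyominoes by a reduction to
$2$-satisfiability, which Chrobak and D\"urr~\cite{CD} simplified. The
number of convex solutions can be exponential~\cite{DNP}, so these
algorithms do not decide whether some solution has small degree.

Castiglione and Restivo~\cite{CR} introduced the hierarchy of $k$-convex
polyominoes in work on reconstruction. Its first level is well understood:
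a $1$-convex polyomino is determined by its projections and can be recovered
from them efficiently~\cite{CFRR}. Duchi, Rinaldi and Schaeffer~\cite{DRS}
raised the question of which properties of this level persist for $k>1$.
Tawbe and Vuillon~\cite{TV} adapted the Chrobak--D\"urr formula to subclasses
of $2$-convex polyominoes. We know of no earlier polynomial algorithm for
the full class at any $k\ge3$, and of no earlier hardness result.

Prellberg~\cite{P} recently enumerated $k$-convex polyominoes by
semi-perimeter. Following Brocchi, Castiglione and Massazza~\cite{BCM}, he
reduces the bound on the degree to one diagonal direction. He then describes
a fixed core by the maximal paths of Boussicault, Rinaldi and
Socci~\cite{BRS}, extracts a wall from them, and decides the effect of
changing a corner by a first passage through that wall. We use the same
reduction and maximal paths for reconstruction, and our walls play a role
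similar to his. When the projections are prescribed, a change in one
corner propagates around the whole boundary, so no core remains fixed. We
obtain the walls instead from the difference of two solutions.

\subsection{Statement of the results}

\begin{theorem}\label{thm:fixed}
There is an algorithm which, given positive integer vectors $h$ and $v$ of
lengths $m$ and $n$ and an integer $k\ge0$, finds a $k$-convex polyomino
with these projections or reports that none exists. Its running time is
$(mn+1)^{k+O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Given $h$, $v$ and $k$, it is NP-complete to decide whether some $k$-convex
polyomino has projections $h$ and $v$.
\end{theorem}

In particular it is NP-hard to find a convex solution of least degree. We do
not decide whether a running time of the form $f(k)(mn)^{O(1)}$ is possible.

\subsection{Outline of the proof}

Section~\ref{sec:paths} expresses the northeast degree by two chains of rows
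and columns. In Section~\ref{sec:lenses} we fix the four extreme lines and
compare two solutions. The cells on which they differ can be arranged on a
circle so that crossing a row or a column becomes a rigid reflection. This
defines a \emph{period} $r$, which does not depend on the two solutions.
The pairing of undetermined cells along rows and columns goes back
to~\cite{BDNP}; see Gerard~\cite{G} for the resulting switching components.
The composition of the two reflections is a discrete form of a circle map
studied by John~\cite{J}.

Section~\ref{sec:walls} introduces the walls and settles the cases $r>k+1$
and $r<k+1$. Section~\ref{sec:critical} treats $r=k+1$ by first passage.
Section~\ref{sec:strip} constructs projections whose solutions are the
assignments of a Boolean formula, with degrees that count the unsatisfied
clauses up to a bounded error. Section~\ref{sec:proofs} assembles the two
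proofs.

\section{Maximal paths and the directional reduction}\label{sec:paths}

Write $a\le b$ for the coordinatewise order on cells, and $a<b$ when both
inequalities are strict. Let $D_{\NE}(P)$ be the least $k$ such that any two
cells $a\le b$ of $P$ are joined in $P$ by a north--east path with at most
$k$ bends. Define $D_{\NW}(P)$ by reflection. The degree is the larger of
these two numbers.

We use the following facts, due to~\cite{BCM,BR}, in the form
of~\cite[Lemmas~2.1 and~2.2]{P}.

\begin{lemma}\label{lem:known}
Let $P$ be convex.
\begin{enumerate}
\item[(a)] If $y'\le y\le y''$, then $L_y\le\max(L_{y'},L_{y''})$ and
$R_y\ge\min(R_{y'},R_{y''})$.
\item[(b)] $D_{\NW}(P)\le1$ if and only if there are no rows $y<y'$ with
$L_y>L_{y'}$ and $R_y>R_{y'}$.
\item[(c)] If $D_{\NE}(P)$ and $D_{\NW}(P)$ both exceed one, then both equal
two.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:direction}
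If $D_{\NE}(P)\ge3$, then every convex polyomino with the same bottom and
top rows as $P$ has $D_{\NW}\le2$.
\end{corollary}
\begin{proof}
These two rows have no common column, because a column of full height gives
degree at most two. By (c) and (b), the bottom row lies to the left of the
top row. The reflection of (b) then gives $D_{\NE}\ge2$ for every convex
polyomino with these rows, and (c) applies.
\end{proof}

Define a map $\beta$ which exchanges the two types of line. It sends row $y$
to column $\max_{y'\le y}R_{y'}$, and column $x$ to row
$\max_{x'\le x}T_{x'}$. It is nondecreasing on each type. A cell $a$ has two
\emph{chains}, obtained by iterating $\beta$ from its row and from its
column. After $j$ steps one chain is at a row and the other at a column. Let
$F^j(a)$ be the intersection of these lines. The chains list the lines of
the maximal paths used in~\cite{BRS,P}.

\begin{lemma}\label{lem:chains}
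$D_{\NE}(P)>k$ if and only if $F^k(a)<b$ for some cells $a,b\in P$.
\end{lemma}
\begin{proof}
Put $F^j(a)=(x_j,y_j)$. Both coordinates are nondecreasing in $j$, since
$F(a)\ge a$. Divide a north--east path from $a$ into alternately horizontal
and vertical runs, numbered from zero and possibly empty. By induction, run
$j$ lies in a row at most $y_j$ or in a column at most $x_j$, according to
its direction. Hence no path with at most $k$ bends reaches a cell
$b>F^k(a)$.

Conversely, let $b\ge a$ belong to $P$. We claim that if $b_x\le x_j$, then
$b$ is reached by runs $0,\dots,j$, the last being vertical. We prove this
together with the transposed claim. The case $j=0$ is clear. For $j\ge1$ put
$y=\min(y_{j-1},b_y)$. Lemma~\ref{lem:known}(a) gives $L_y\le b_x$. It also
gives $R_y\ge b_x$, since row $b_y$ and some row $y'\le y$ both extend at
least as far as column $b_x$. Thus $(b_x,y)\in P$. Reach this cell by the
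transposed claim for $j-1$, and continue north to $b$.
\end{proof}

The lemma and its reflection compute the degree in polynomial time. For the
given $k$, call $P$ \emph{good} if $D_{\NE}(P)\le k$, and \emph{bad}
otherwise.

\section{Frames, lenses and the period}\label{sec:lenses}

A \emph{solution} is a convex polyomino with the given projections. Its
first and last rows and columns are its four \emph{feet}, and their
positions form its \emph{frame}. There are at most $m^2n^2$ frames. By
Lemma~\ref{lem:known}(a), the complement of a solution in its bounding
rectangle consists of four Young diagrams, one at each corner. They lie in
the following boxes, which depend only on the frame:
\[
\begin{array}{llll}
 \text{northwest:}&x<L_m,\ y>T_1,\qquad&\text{northeast:}&x>R_m,\ y>T_n,\\
 \text{southwest:}&x<L_1,\ y<B_1,&\text{southeast:}&x>R_1,\ y<B_n.
\end{array}
\]
For each cell of each box, introduce a Boolean variable stating that the
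cell belongs to the diagram at that corner. The next lemma is the reduction
of~\cite{BDNP,CD}.

\begin{lemma}\label{lem:sat}
The solutions with a given frame correspond bijectively to the satisfying
assignments of a $2$-CNF formula, computable in polynomial time.
\end{lemma}
\begin{proof}
The feet are prescribed by unit clauses, and the diagram condition by
implications between adjacent cells. Call $(x,y)$ \emph{left-omitted} if it
lies in one of the two western diagrams or $x\le0$. The western boxes share
no row, so this statement is a single variable or a constant. Define
\emph{right-omitted} similarly. Row $y$ has length $h_y$ precisely when, for
every $x$,
\begin{equation}\label{eq:pairing}
 (x,y)\text{ is left-omitted}\iff(x+h_y,y)\text{ is not right-omitted}.
\end{equation}
Impose these equivalences and their analogues for columns. Since all lengths
are positive, they make the four diagrams disjoint. Finally, the complement
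of the diagrams is connected precisely when consecutive rows overlap. This
means that $(x,y)$ is never left-omitted while $(x+1,y\pm1)$ is
right-omitted.
\end{proof}

We can therefore test in polynomial time whether given values of some
variables extend to a solution, and we can list the solutions with
polynomial delay. Moreover, as for any $2$-CNF formula, the variablewise
majority of three solutions is a solution~\cite{S}.

Until the end of Section~\ref{sec:critical}, all solutions have one fixed
frame.

\subsection{The circle of a pair of solutions}

Let $P\ne P'$ be solutions, and let $\Delta=\Delta(P,P')$ be the set of
variables on which they differ. At each corner, $\Delta$ is the symmetric
difference of two Young diagrams. We call its edge-connected pieces
\emph{lenses}. A lens lies in the diagram of one solution, which
\emph{omits} it; the other solution \emph{retains} it. The lenses at one
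corner occupy disjoint intervals of rows and of columns, and so are ordered
along the boundary.

The \emph{near} end of a line is its left or bottom end, and the other is
its \emph{far} end. If a line is displaced by $d>0$ between $P$ and $P'$, we
call it \emph{changed}. It then has $d$ cells in a lens at its near end and
$d$ cells in a lens at its far end. Each solution retains one of these two
lenses and omits the other. Lines meeting a foot are unchanged. Link two
lenses if they share a line, and call the resulting connected classes the
\emph{components} of the pair.

The \emph{mass} $\mu(\ell)$ of a line is the sum of the displacements of the
lines of its type, up to and including $\ell$. For either type the total
mass is $\theta=|\Delta|/2$. Let $\sigma$ be the number of cells in southwest
lenses. Counting by columns shows that the southeast lenses have
$\theta-\sigma$ cells. Counting by rows then gives $\sigma$ cells in the
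northeast and $\theta-\sigma$ in the northwest.

\begin{lemma}\label{lem:sigma}
We have $\sigma>0$. Thus a solution is determined by its southwest diagram.
\end{lemma}
\begin{proof}
Suppose $\sigma=0$. Then the first southeast lens and the first northwest
lens both begin at the lowest changed row $y$ and the leftmost changed
column $x$. The solution omitting the former retains the latter. It has
$R_y=x-1$ and $L_y=x$, which is impossible.
\end{proof}

List the lenses counterclockwise from the bottom foot, and give each an arc
of the circle $\mathbb R/2\theta\mathbb Z$ whose length is its number of
cells. The southwest corner becomes $[-\sigma,0]$, and the northeast corner
becomes $[\theta-\sigma,\theta]$. Each arc can be subdivided by rows or by
columns. The far end of row $y$ occupies $[\mu(y-1),\mu(y)]$, and the near
end of column $x$ occupies $[\mu(x-1),\mu(x)]-\sigma$. Their opposite ends
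are the images of these intervals under the respective reflections
\begin{equation}\label{eq:reflections}
 u\longmapsto-u,\qquad u\longmapsto-2\sigma-u .
\end{equation}
Both reflections preserve components and exchange retention with omission.
Put $g=\gcd(\sigma,\theta)$. The group that they generate consists of the
maps $u\mapsto\pm u+2jg$. The \emph{fundamental intervals} $[jg,(j+1)g]$ are
permuted transitively by this group.

A \emph{break} is a point whose orbit contains no interior point of the arc
of a lens.

\begin{proposition}\label{prop:breaks}
Every multiple of $g$ is a break. The breaks divide each fundamental
interval into one arc for each component, and all lenses in such an arc are
retained by the same solution. Changing $P$ to agree with $P'$ on any set of
components gives a solution.
\end{proposition}
\begin{proof}
The points at which the retaining solution changes form an invariant set.
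None is interior to a lens, so all are breaks. They include every multiple
$jg$, because the reflection $u\mapsto2jg-u$ exchanges retention with
omission. In the same way, every point at which the component changes is a
break. Conversely, the orbit of an arc between consecutive breaks is closed
under linking. This proves the first two assertions.

Lenses can be exchanged independently without destroying a Young diagram.
When whole components are exchanged, each line takes both ends from one
solution and has the correct length. It remains to check connectivity.
Suppose that rows $Y$ and $Y+1$ of the result are disjoint. By symmetry
assume $X=R_Y<L_{Y+1}$. Then $(X+1,Y)$ lies in the southeast diagram and
$(X,Y+1)$ in the northwest diagram. Both quadrants
$\{x>X,\ y\le Y\}$ and $\{x\le X,\ y>Y\}$ are therefore empty, and
$\sum_{y\le Y}h_y=\sum_{x\le X}v_x$. This equality forces every solution to
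have equally many cells in the two quadrants. One of $P,P'$ has $(X+1,Y)$ in
its southeast diagram. Both quadrants are empty in that solution, which
contradicts its connectivity.
\end{proof}

\subsection{The period}

\begin{proposition}\label{prop:period}
The ratio $r=\theta/\sigma$ is the same for all pairs of distinct solutions
with a given frame.
\end{proposition}
\begin{proof}
The equivalences \eqref{eq:pairing} and their column analogues pair the
variables of $\Delta$, independently of $P$ and $P'$. They move variables
between fundamental intervals as in \eqref{eq:reflections}. A nonempty
subset of $\Delta$ closed under both pairings thus has equally many elements
in each fundamental interval. The proportion of its elements in the
southwest corner is therefore $\sigma/2\theta$.

Now take three distinct solutions. The pairwise intersections of their three
differences are closed under the pairings. Each difference is the union of
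two of these intersections, so at least two intersections are nonempty.
The three ratios consequently agree. Any two pairs are connected by such
triples.
\end{proof}

We call $r$ the \emph{period} of the frame. One further observation will be
used twice.

\begin{lemma}\label{lem:disjoint}
Suppose that $\Delta(P,Q_1)$ and $\Delta(P,Q_2)$ are disjoint, and that their
union is $\Delta(P,Q)$ for a solution $Q$. Then no line is changed in both.
\end{lemma}
\begin{proof}
Consider the near end of such a line in $P$. If $Q_1$ and $Q_2$ move it in
the same direction, their differences intersect. If they move it in opposite
directions, the union violates the diagram condition.
\end{proof}

\section{The walls and the noncritical periods}\label{sec:walls}

Fix a pair $P\ne P'$. A \emph{side lens} is a southeast or northwest lens.
The \emph{incoming} lines of a side lens are those whose far ends it
contains, and its other lines are \emph{outgoing}. Let these form the
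intervals $[f,e]$ and $[f',e']$. The positions on the circle give
\[
 \mu(f'-1)=\mu(f-1)+\sigma,\qquad \mu(e')=\mu(e)+\sigma .
\]
The boundaries of both solutions pass through the two ends of the lens.
Hence, in either solution,
\begin{equation}\label{eq:lens}
 \beta(f-1)<f'\le\beta(f)+1,\qquad \beta(e)\le e'.
\end{equation}
In the solution that omits the lens we have, more precisely,
\begin{equation}\label{eq:omit}
 \beta(f)=f'-1,\qquad\beta(e)<e'.
\end{equation}
On an unchanged line, $\beta$ takes the same value in both solutions.

Call $u$ a \emph{row wall} if $u$ is a break, and a \emph{column wall} if
$u-\sigma$ is a break. No lens contains lines of a given type on both sides
of a wall of that type. Multiples of $g$ are walls of both types. If $u$ is
a wall, then $u+\sigma$, $\sigma-u$ and $2\theta-\sigma-u$ are walls of the
other type.

\begin{lemma}\label{lem:wall}
Let $u\ge0$ be a wall of the same type as the line $\ell$. In either
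solution,
\begin{align}
 \mu(\ell)\le u&\quad\Longrightarrow\quad\mu(\beta(\ell))\le u+\sigma,
 \label{eq:upper}\\
 u<\mu(\ell)\le\theta-\sigma&\quad\Longrightarrow\quad
 \mu(\beta(\ell))\ge u+\sigma.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
There is nothing to prove if $u\ge\theta-\sigma$. Otherwise some side lens
has $\mu(f-1)=u$. The hypotheses give $\ell<f$ and $\ell\ge f$ respectively,
and \eqref{eq:lens} applies.
\end{proof}

Thus a chain never overtakes the sequence of walls
$u,u+\sigma,u+2\sigma,\dots$, although it may fall behind it.

\begin{proposition}\label{prop:large}
If $r>k+1$, every solution is bad.
\end{proposition}
\begin{proof}
Any solution belongs to a pair. Its cell $a=(L_1,1)$ has row mass zero and
column mass $\sigma$. By \eqref{eq:upper}, the lines of $F^k(a)$ have masses
at most $k\sigma$ and $(k+1)\sigma$, in some order. The cells $(n,T_n)$ and
$(R_m,m)$ have masses $\theta-\sigma$ and $\theta$ in the two possible
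orders. Since $\theta>(k+1)\sigma$, one of them is greater than $F^k(a)$.
\end{proof}

\begin{lemma}\label{lem:few}
If $r<k+1$ and $P$ is bad, then every pair $(P,P')$ has at most $k$
components.
\end{lemma}
\begin{proof}
Let $c$ be the number of components, and put $s=c\sigma/g$ and
$t=c\theta/g$. Number the nonnegative walls of each type increasingly from
zero, so that $\sigma$ has number $s$ and $\theta$ has number $t$. If $u$ has
number $i$, then $u+\sigma$, $\sigma-u$ and $2\theta-\sigma-u$ have numbers
$i+s$, $s-i$ and $2t-s-i$, whenever they are nonnegative. Let $I(\ell)$ be
the number of the last wall of the type of $\ell$ not exceeding $\mu(\ell)$.
For a cell $z$, let $I(z)$ be the sum of the values for its row and column.
Choose $a,b\in P$ with $z=F^k(a)<b$.

First, $I(a)\ge s-1$. To see this, let $i<s$ be the value for the row of
$a$. Some southwest lens ends at the row wall numbered $i+1$, above $a$.
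Both solutions omit the cells which lie to the left of this lens and no
higher than its top row. The column of $a$ therefore has value at least
$s-i-1$.

Second, $I(\beta(\ell))\ge I(\ell)+s-1$ at each of the first $k$ steps of
either chain. Indeed $\beta(\ell)$ is not the last line of its type, because
$z<b$, and so $\mu(\ell)\le\theta-\sigma$. If $I(\ell)\ge1$, apply
\eqref{eq:lower} to the wall numbered $I(\ell)-1$. If $I(\ell)=0$, use
$\mu(\beta(\ell))\ge\sigma$, which holds for every line.

Third, $I(z)\le2t-s$. This is immediate if the value $i$ for the row of $z$
is at most $t-s$. Otherwise some northeast lens ends at the row wall
numbered $i$. The cell $b$ lies above this lens, and hence to its left. The
column of $z$ therefore has value at most $2t-s-i$.

Together these give $(2k+1)(s-1)\le2t-s$, so $(k+1)s-t\le k$. The left side
equals $c((k+1)\sigma-\theta)/g$, which is at least $c$.
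\end{proof}

\begin{proposition}\label{prop:small}
If $r<k+1$, there are at most $(mn+1)^k$ bad solutions.
\end{proposition}
\begin{proof}
Fix a solution $P_0$, and let $\mathcal D$ be the family of all differences
$\Delta(P_0,Q)$, including the empty one. Closure under majority shows that
$\mathcal D$ is closed under intersection. It also contains the union of any
two members which lie in a third.

Let $P$ be bad, put $D=\Delta(P_0,P)$, and let $D_1,\dots,D_j$ be the maximal
members properly contained in $D$. Any two of them have union $D$, so the
sets $S_i=D\setminus D_i$ are disjoint. Every union of these sets is the
difference between $P$ and a solution, since the intersections of the $D_i$
belong to $\mathcal D$. By Lemma~\ref{lem:disjoint}, no two $S_i$ share a
line. Their union has at least $j$ components, and Lemma~\ref{lem:few} gives
$j\le k$.

By Lemma~\ref{lem:sigma}, each $S_i$ contains a southwest variable $z_i$.
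The least member of $\mathcal D$ containing $z_1,\dots,z_j$ lies in $D$ but
in no $D_i$, so it equals $D$. Thus $P$ is determined by a set of at most
$k$ cells.
\end{proof}

\section{First passage at the critical period}\label{sec:critical}

In this section $k\ge2$ and $r=k+1$. For every pair we then have $g=\sigma$,
so the southwest corner is a fundamental interval. Write $P\le P'$ when the
southwest diagram of $P$ is contained in that of $P'$.

By Proposition~\ref{prop:breaks}, each component meets the southwest corner
in one arc, retained by one solution. Exchanging the appropriate components
produces the union or the intersection of the two southwest diagrams. The
solutions therefore form a lattice of sets. Lemma~\ref{lem:sat} lets us
compute, cell by cell, the least and the greatest solution satisfying any
consistent unit constraints.

\subsection{Passage behind a wall}

Let $P$ lie strictly below $P'$, so that $P$ retains every southwest lens.
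Retention alternates between consecutive fundamental intervals. Hence all
northeast lenses are retained by
\[
 Q=\begin{cases}P,&k\text{ odd},\\P',&k\text{ even}.\end{cases}
\]
Let $(\ell_j)$ be a chain, and let $u\in[0,\sigma]$ be a wall of the type of
$\ell_0$. Let $E_j$ be the last changed line of the type of $\ell_j$ with
mass at most $u+j\sigma$. It exists unless $u=j=0$. For $j<k$, the lines
$E_j$ and $E_{j+1}$ are the last incoming and outgoing lines of a side lens.

The chain \emph{passes behind} $u$ if $\ell_j\le E_j$ for some $j<k$. By
\eqref{eq:lens}, this inequality then persists up to index $k$.

\begin{lemma}\label{lem:passage}
Suppose that, in $Q$, one chain of a cell $a\in Q$ passes behind a wall $u$
with $0<u\le\sigma$. Suppose that the other chain $(\ell'_j)$ satisfies
$\mu(\ell'_k)\le(k+1)\sigma-u$. Then $Q$ is bad.
\end{lemma}
\begin{proof}
The near end of $E_0$ lies in a southwest lens, which $P$ retains. Thus $P$
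omits the far lens of $E_j$ exactly when $j$ is even. In particular $Q$
omits the far lens of $E_{k-1}$. Since $\ell_{k-1}\le E_{k-1}$,
\eqref{eq:omit} gives $\ell_k<E_k$.

The far lens of $E_k$ lies in the northeast corner and is retained by $Q$.
It contains the far end cell $b$ of this line in $Q$. The lens ends at the
wall $u+k\sigma$, so its lines of the other type have mass greater than
$2\theta-\sigma-(u+k\sigma)=(k+1)\sigma-u$. Hence $F^k(a)<b$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $k$ is odd, every solution other than the greatest is bad.
\end{proposition}
\begin{proof}
Let $P$ lie strictly below $P'$, and let $a$ be the leftmost cell of $P$ in
the lowest changed row. It belongs to a southwest lens. Its column chain
therefore passes behind the wall $\sigma$ at index zero. Its row is the
first incoming line of the first southeast lens, which $P$ omits. By
\eqref{eq:omit} the row chain has mass $\sigma$ after one step, and by
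\eqref{eq:upper} it has mass at most $k\sigma$ after $k$ steps. Apply
Lemma~\ref{lem:passage} with $u=\sigma$.
\end{proof}

\subsection{The forced move for even $k$}

The \emph{span} of a component is the interval from the lowest to the
highest row of its southwest lenses. Different components of one pair have
disjoint spans. A component \emph{covers} a cell if its span contains the
row of that cell.

If $P$ is bad, the monotonicity of $F$ gives a cell $a$, minimal in $P$,
such that $F^k(a)<b$ for some $b\in P$. Call such a cell $a$ a
\emph{witness}.

\begin{lemma}\label{lem:cover}
Let $k$ be even, let $a$ be a witness of $P$, and let $P'\ge P$ be good.
Then some component of $(P,P')$ covers $a$.
\end{lemma}
\begin{proof}
Suppose not. By minimality, $a$ is the near end cell of both its lines, and
$a\le(L_1,B_1)$. Its row is unchanged, and its mass $u\in[0,\sigma]$ is a
wall. Thus $a\in P'$. Since the southwest diagram only increases, the column
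of $a$ is also unchanged. Every southwest lens lies either below and to the
right of $a$, or above and to its left. The column of $a$ therefore has mass
$\sigma-u$.

Follow the two chains of $a$ in $P'$. By \eqref{eq:upper}, their masses
after $j$ steps are at most $u+j\sigma$ and $\sigma-u+j\sigma$. Call the
initial mass of a chain its \emph{own wall}. A chain that does not pass
behind its own wall uses only unchanged lines before index $k$. Up to index
$k$ it is then the same in $P$ as in $P'$. There are three cases.

If a chain with positive own wall passes behind it,
Lemma~\ref{lem:passage} shows that $P'$ is bad.

Suppose next that the only chain passing behind its own wall has own wall
zero. By symmetry let it be the row chain. At index $k$ it is no higher than
a changed row of mass at most $k\sigma=\theta-\sigma$, and so lies below the
right foot. The column chain is the same as in $P$, and has not reached
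column $n$. Hence $F^k(a)<(n,T_n)$ in $P'$.

Finally suppose that neither chain passes. Then $F^k(a)$ is the same in both
solutions, and $F^k(a)<b$ for some $b\in P$. Since $P'$ retains all northeast
lenses, $b$ is not in its northeast diagram. Moving east or north from $b$,
if necessary, gives a cell $b'\ge b$ of $P'$.

In every case $P'$ is bad, a contradiction.
\end{proof}

\begin{lemma}\label{lem:helly}
Fix $P$ and a cell $a$. Suppose that for some $P'\ge P$ a component of
$(P,P')$ covers $a$. Then there is a southwest cell, not omitted by $P$,
which is omitted by every such $P'$.
\end{lemma}
\begin{proof}
The differences $\Delta(P,P')$ with $P'\ge P$ are closed under intersection
and union. To see this, take the majority of two solutions with $P$ or with
the greatest solution. By Proposition~\ref{prop:breaks}, each component of a
member of this family is again a member. Two disjoint connected members are
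the components of their union, by Lemma~\ref{lem:disjoint}. They therefore
have disjoint spans.

Call the minimal nonempty members \emph{atoms}. They are connected and
disjoint, so their spans order them linearly. A connected member contains
exactly those atoms whose spans meet its own, and these form a nonempty
interval of atoms. Two connected members covering $a$ have intersecting
spans. Hence they intersect, and share an atom. Finitely many pairwise
intersecting intervals have a common element, so one atom lies in every
connected member covering $a$. Choose a southwest cell of this atom.
\end{proof}

\begin{proposition}\label{prop:even}
If $k$ is even, we can find a good solution, or show that none exists, in
time polynomial in $mn$.
\end{proposition}
\begin{proof}
We maintain a solution $P$ such that every good solution is at least $P$.
Initially $P$ is the least solution. If $P$ is good, return it. Otherwise
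choose a witness $a$.

For each southwest cell $z$ omitted by the greatest solution but not by $P$,
compute the greatest solution $Q_z$ which does not omit $z$. Call $z$
\emph{forced} if no component of $(P,Q_z)$ covers $a$. If
$P\le P'\le Q_z$, each component of $(P,P')$ lies in a component of
$(P,Q_z)$. By Lemma~\ref{lem:cover}, every good solution therefore omits
every forced cell. By Lemmas~\ref{lem:cover} and~\ref{lem:helly}, a forced
cell exists whenever a good solution does.

If there is no forced cell, report failure. Otherwise replace $P$ by the
least solution above it which omits a chosen forced cell. The southwest
diagram grows at each round, so there are at most $mn$ rounds.
\end{proof}

\section{A strip whose degree counts unsatisfied clauses}\label{sec:strip}

Let $\Phi$ be a Boolean formula in variables $\xi_1,\dots,\xi_N$, with
$N\ge9$. Suppose that it has $C\ge1$ clauses, each containing three distinct
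variables. Put
\[
 S=3N+3,\qquad t_*=18SC,\qquad q=t_*+30,\qquad w=qS .
\]
For each assignment $\xi$ we construct a convex polyomino $P_\xi$. Its
coordinates will be allowed to extend outside $[1,w]^2$.

\subsection{The construction}

The \emph{strip} consists of the cells of $[1,w]^2$ satisfying
\[
 |x-y|\le S,\qquad S+1\le x+y\le2w+1-S .
\]
A \emph{border cell} is one for which equality holds in one of these
conditions. Each line numbered from $1$ to $w$ has a near and a far border
cell. For $p\le w-S$, the far border cell of line $p$ is the near border
cell of line $p+S$ of the other type.

Write a line number as $tS+s$, with $1\le s\le S$. We call $t$ its
\emph{band} and $s$ its \emph{site}. Rows in even bands and columns in odd
bands are \emph{primary}; the other lines are \emph{secondary}. The primary
lines at site $s$ and the secondary lines at site $S+1-s$ are joined by
their border cells into one closed cycle, \emph{cycle $s$}. The cycles
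$3,6,\dots,3N$ and their lines are called \emph{variable}. Among consecutive
lines of one type, no two adjacent lines are variable, and any seven include
a variable line.

Number the clauses $c=0,\dots,C-1$. For clause $c$ put $t_0=18Sc$, and let
$s_1>s_2>s_3$ be the numbers of the cycles of its variables. For $i=1,2,3$
put $t_i=t_0+2Si$ if the corresponding literal is positive, and
$t_i=t_0+2Si+1$ if it is negative. Declare the following primary lines
\emph{closed}:
\[
\begin{array}{lll}
 \text{the $i$th start gate:}&\text{site }s_i+1,&t_0\le t<t_i,\\
 \text{the $i$th finish gate:}&\text{site }s_i-1,&t_i+3\le t<t_0+12S,\\
 \text{home:}&\text{site }S,&t_0+12S\le t<t_0+18S.
\end{array}
\]
None of them is variable.

The polyomino $P_\xi$ contains all cells of the strip that are not border
cells. On cycle $3i$ it contains alternate border cells, the one with
$x+y=S+1$ being present exactly when $\xi_i$ is true. On the other cycles it
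contains only the following border cells: those on the two sides where $x+y$
is constant, those in lines $1$ and $w$, and the far border cells of closed
lines. Finally we attach four spikes. Extend row $S$ to the left and column
$S$ downwards by $3S$ cells each. Extend row $w+1-S$ to the right and column
$w+1-S$ upwards by $6S$ cells each.

The result is a convex polyomino. Each variable line contains exactly one of
its two border cells, so the projections do not depend on $\xi$. For
$1\le p\le w-S$,
\begin{equation}\label{eq:beta}
 \beta(p)=\begin{cases}
 p+S,&\text{if the far border cell of $p$ is present},\\
 p+S-1,&\text{otherwise}.
 \end{cases}
\end{equation}

\subsection{Exclusion of other solutions}

\begin{lemma}\label{lem:rigid}
Every convex polyomino $P'$ with these projections equals some $P_\xi$.
\end{lemma}
\begin{proof}
Consecutive columns of height one lie in a single row. Only row $w+1-S$ is
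long enough to contain the last $6S$ columns. It does not span the whole
width, so the first $3S$ columns lie in the only other sufficiently long
row, namely row $S$. The transposed argument locates the other two spikes.
Thus $P'$ has the common frame of the $P_\xi$.

The two border cells of a variable line are paired by \eqref{eq:pairing} or
its column analogue. Their Boolean variables therefore alternate around each
variable cycle. Choose $P=P_\xi$ to agree with $P'$ on all these variables,
and suppose that $P\ne P'$.

Let $f_j$ be the first changed line of mass greater than $j\sigma$, taken to
be a row for even $j$ and a column for odd $j$. Multiples of $\sigma$ are
walls. As long as $j\sigma<\theta-\sigma$, the lines $f_j$ and $f_{j+1}$ are
therefore the first incoming and outgoing lines of a side lens. These lenses
are alternately omitted and retained by $P$. The sequence starts with
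$f_0<S$ and ends beyond $w+1-S$. By \eqref{eq:lens} and \eqref{eq:beta}, its
steps within the strip are between $S-1$ and $S+1$.

The sequence thus has more than twenty consecutive terms in the range
$t_*S+1<p<w-S-1$. For these lines and their neighbours, the far border cell
is absent unless the line is variable. Consider a step in this range at
which $P$ omits the lens, and put $p=f_j$. By \eqref{eq:omit},
$f_{j+1}=\beta(p)+1$. Let $d\ge1$ be the displacement of $f_{j+1}$. The next
lens is retained by $P$, so \eqref{eq:lens} gives
\begin{equation}\label{eq:filter}
 \beta(f_{j+1}-1)<f_{j+2}=\beta(f_{j+1})-d+1 .
\end{equation}

We claim that $p$ is not variable. Suppose that it is. If its far border
cell were absent, that cell would be the first cell of the lens, contrary to
the choice of $\xi$. So it is present, and $\beta(p)=\beta(p+1)=p+S$. The
line $f_{j+1}=p+S+1$ then meets the lens in both $p$ and $p+1$, giving
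$d\ge2$. However, alternation gives $\beta(p+S)=p+2S-1$, while
$\beta(p+S+1)=p+2S$. This contradicts \eqref{eq:filter}.

Hence $f_{j+1}=p+S$, and this line is not variable either. Now
\eqref{eq:filter} forces $f_{j+2}=p+2S-1$. Lines of one type whose numbers
differ by $2S$ belong to the same cycle. Repeating the argument, the lines
$f_j,f_{j+2},\dots,f_{j+12}$ belong to the same cycles as
$p,p-1,\dots,p-6$, and none is variable. This is impossible for seven
consecutive lines.
\end{proof}

\subsection{The degree}

\begin{lemma}\label{lem:count}
Let $U(\xi)$ be the number of clauses not satisfied by $\xi$, and put
\[
 Z=q-1+2C+2U(\xi).
\]
Then the degree of $P_\xi$ is at least $Z$ and at most $Z+2$.
\end{lemma}
\begin{proof}
Follow the chain $(\ell_j)$ starting at row $S$, which is home in band zero.
By \eqref{eq:beta}, a step normally increases the band by one. It preserves
the site if the far border cell is present, and decreases the site by one
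otherwise. The exception is a step from site $1$ with the cell absent. This
step preserves the band, moves to site $S$, and switches between primary and
secondary lines. Call two such switches a \emph{lap}. Except at closed
lines, the chain leaves each site within two steps.

Suppose that the chain is at home in the first band $t_0$ of a clause. It
reaches the first start gate by band $t_1$ and waits there. Whenever it
leaves the $i$th start gate in band $t_i$, it arrives at site $s_i$ in band
$t_i+1$. The parity of $t_i$ makes the far border cell there absent exactly
when the $i$th literal is false.

If the literal is true, the chain reaches the finish gate in band $t_i+3$,
and remains there until band $t_0+12S$. If it is false, the chain reaches
that gate in band $t_i+2$ and passes it. For $i<3$ it then reaches the next
start gate by band $t_{i+1}$. After three false literals it passes the third
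finish gate and descends fewer than $2S$ further sites. In doing so it
completes a lap, passes home, and stops at the first finish gate before band
$t_0+12S$.

In all cases the chain is at a finish gate in band $t_0+12S$. It then
completes a lap within $4S$ steps, and waits at home until band $t_0+18S$.
Thus it makes one lap for a satisfied clause and two for an unsatisfied
clause. The final $29$ steps, from band $t_*$ to band $q-1$, contain no
switch because $S\ge30$. It follows that $Z$ is the first index with
$\ell_Z\ge w+1-S$.

The cell $a=(0,S)$ has row chain $(\ell_j)$, and its column chain is the
same sequence delayed by one step. Hence $F^{Z-1}(a)<(w+1-S,w+1-S)$, and
$D_{\NE}\ge Z$. On the other hand, the column chain of any cell is at least
$\ell_j$ after $j+1$ steps. Both lines numbered $w+1-S$ carry spikes, so this
chain reaches the last row or column within $Z+2$ steps.
Lemma~\ref{lem:chains} gives $D_{\NE}\le Z+2$, and
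Corollary~\ref{cor:direction} gives $D_{\NW}\le2$.
\end{proof}

\section{Proof of the two theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Consider each frame in turn. Use Lemma~\ref{lem:sat} to find a solution with
that frame, if there is one, and return it if it is $k$-convex.

For $k\le1$ this suffices. Indeed, by Lemma~\ref{lem:known}(b) and its
reflection, the rows of a $1$-convex polyomino are pairwise nested. Ryser's
interchange theorem~\cite{R} then shows that no other set of cells has the
same projections.

Let $k\ge2$, and suppose that the solution found is not $k$-convex. After
reflecting the instance if necessary, it has $D_{\NE}>k$. By
Corollary~\ref{cor:direction}, a solution with this frame is $k$-convex
exactly when it is good. If there is no second solution, discard the frame.
Otherwise compute the period $r$ from two solutions.

If $r>k+1$, discard the frame by Proposition~\ref{prop:large}. If $r<k+1$,
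list and test the solutions until a good one appears or the list ends.
Proposition~\ref{prop:small} bounds the number of tests by $(mn+1)^k+1$. If
$r=k+1$ and $k$ is odd, test the greatest solution, as justified by
Proposition~\ref{prop:odd}. If $r=k+1$ and $k$ is even, apply
Proposition~\ref{prop:even}. There are at most $m^2n^2$ frames, which gives
the stated running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem belongs to NP by Lemma~\ref{lem:chains}. Take an instance of
$3$-SAT with three distinct variables in each clause. List every clause
twice, and add unused variables if needed, to obtain a formula $\Phi$ as in
Section~\ref{sec:strip}. Compute the common projections of the $P_\xi$, and
put $k=q+2C+1$. This takes polynomial time.

If $\xi$ satisfies $\Phi$, then $P_\xi$ is $k$-convex by
Lemma~\ref{lem:count}. If $\Phi$ is unsatisfiable, then $U(\xi)\ge2$ for
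every $\xi$, and every $P_\xi$ has degree at least $k+2$. By
Lemma~\ref{lem:rigid} there are no other convex solutions.
\end{proof}

\end{document}
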